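# The classification of planar quasi-exceptional domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, with no assumption on connectivity or periodicity, that all the holes of a planar quasi-exceptional domain are symmetric about one line. We then solve the period problem. Apart from the half-plane and the exterior of a disc, a domain whose roof function has bounded gradient is determined by the ordered perimeters of its holes and one more positive number, and these data are arbitrary. This proves the conjecture of Eremenko and Lundberg on examples of every genus, and classifies all finitely connected and all periodic quasi-exceptional domains. We also construct arclength null-quadrature domains that are not quasi-exceptional.

## 1. Introduction

Throughout, $D\subset\mathbb C$ is a domain whose boundary is a nonempty, locally finite union of disjoint, smooth, properly embedded curves. The components of $K=\mathbb C\setminus D$ are the *holes*. Each hole is bounded by one curve.

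A *roof function* is a harmonic function $u\in C^1(\overline D)$ whose gradient on $\partial D$ is the inner unit normal $n$. It takes a constant value $c_j$ on the boundary of the $j$-th hole, and it is unique up to an additive constant. The domain is *quasi-exceptional* if it has a positive roof function, and *exceptional* if moreover all $c_j$ vanish. We call $D$ *admissible* if it has a roof function with bounded gradient. Quasi-exceptional domains are admissible (Lemma 1).

### Previous results

Exceptional domains were studied in [HHP, KLT]. Traizet [T1] classified them under finiteness assumptions, using a correspondence with embedded minimal surfaces. Bi [B] recently classified all properly embedded minimal surfaces of density two at infinity. The correspondence with embedded surfaces requires the $c_j$ to be equal.

Eremenko and Lundberg [EL] considered quasi-exceptional domains that are finitely connected (type I) or periodic with finitely connected quotient (type II). Their main theorem describes the poles of an Abelian differential on the Schottky double, and thereby the possible topologies. They constructed examples of genus one and conjectured that both types exist in every genus.

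Traizet [T2] constructed periodic solutions with small holes from nondegenerate equilibria of point vortices. This perturbative method does not give a classification. Khavinson and Lundberg [KL] proved that arclength null-quadrature domains with finitely many smooth boundary curves are quasi-exceptional. They record the multiply connected case of type I as open.

### New results

**Theorem A.** *Let $D$ be admissible, and neither a half-plane nor the exterior of a disc. Then $D$ has at least two holes, and there is a unique line, the axis, about which every hole is symmetric. The components of the intersection of $D$ with the axis, called necks, are bounded. Up to a rigid motion, $D$ is given by the integrals in Lemma 2.*

We *mark* such a domain by orienting its axis, which we take to be $\mathbb R$, and choosing a neck $N_0$. Starting from $N_0$, follow the boundary of the upper half of $D$ in both directions, counting only the signed length travelled on $\partial D$. The values reached at the necks form a set $\Lambda\ni0$. Thus the components of $\mathbb R\setminus\Lambda$ correspond in order to the holes, and their lengths are the half-perimeters. Put also
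$$t=\frac12\int_{N_0}(1+u_x^2)\,dx .$$

**Theorem B.** *The map $D\mapsto(\Lambda,t)$ is a bijection from the marked domains of Theorem A, modulo rigid motions, onto the set of all pairs with $\Lambda\subset\mathbb R$ locally finite, $0\in\Lambda$, and $t>0$. The pair $(D,u)$ is periodic if and only if $\Lambda$ is periodic.*

**Theorem C.** *Let $D$ be as in Theorem A.*

1. *$D$ is quasi-exceptional if and only if $\inf c_j>-\infty$. This holds if $\Lambda$ is finite, and also if the perimeters of the holes are bounded.*
2. *Along lines perpendicular to the axis, $|\nabla u|$ tends to a limit $\alpha\in(0,1]$. If $\alpha<1$, then $D$ is quasi-exceptional if and only if the perimeters are bounded.*
3. *If $\Lambda=\mathbb Z\setminus\bigcup_{k\ge1}(4^k,4^k+k)$, then $D$ is an arclength null-quadrature domain but is not quasi-exceptional.*

Part 3 answers negatively, for infinite connectivity, the question raised in [EL] and restated as Question 1 in [KL]. When $\alpha=1$, $\Lambda$ is infinite and the perimeters are unbounded, we do not reduce the criterion in part 1 to a condition on $\Lambda$ alone.

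The three theorems immediately give the following.

**Corollary.** *Apart from half-planes and exteriors of discs, the marked quasi-exceptional domains of types I and II are exactly these.*

* *Type I: a row of $g\ge0$ bounded holes between two unbounded holes.*
* *Type II: a periodic row with $g+1\ge1$ holes per period.*

*In both cases there is exactly one domain for each ordered list of perimeters of the bounded holes (per period in type II) and each $t>0$. The double has genus $g$, so the conjecture of [EL] holds.*

By [KL], this also classifies the arclength null-quadrature domains with finitely many smooth boundary curves.

Theorem A rests on a localized bilinear form of Melnikov's curvature identity [M]. Compare the rigidity of reflectionless measures in [JN]. Our slit map is built from Traizet's Weierstrass data, and a representation like (1) below is used in [B] for minimal surfaces with two symmetry planes. The uniqueness proof uses Carleman's method and maximal graphs with conelike singularities. For graphs with finitely many such singularities, see [FLS].

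**Notation.** We write $f=u_x-iu_y$, so that $f=\bar n$ on $\partial D$. Arclength is $d\ell$, $\Delta_R=\{|z|<R\}$, and $\mathbb H=\{\zeta=\xi+iq:q>0\}$.

## 2. Preliminaries

The first lemma is known [EL, T1]. We include its proof to show that no finiteness assumption is needed.

**Lemma 1.** *A quasi-exceptional domain is admissible. If $D$ is admissible and not a half-plane, then $|f|<1$ in $D$ and the holes are strictly convex.*

*Proof.* Suppose $u>0$. The function $W=|f|/(u+R)$ satisfies $\Delta\log W=W^2$ off its zeros, and $W\le1/R$ on $\partial D$. Comparison with $2R/(R^2-|z-z_0|^2)$, as in the Ahlfors–Schwarz lemma, gives $W(z_0)\le2/R$. Letting $R\to\infty$ gives $|f|\le2$.

If $f$ is bounded, then $|f|\le1$ by the Phragmén–Lindelöf principle. If $f$ is constant, $D$ is a half-plane. Otherwise $|f|<1$, and $\partial_n\log|f|<0$ by Hopf's lemma. By the Cauchy–Riemann equations, the boundary of each hole has curvature $-\partial_n\log|f|>0$. ∎

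### Models

Let $E\ne\emptyset,\mathbb R$ be a locally finite union of disjoint nondegenerate closed intervals, possibly unbounded. Call these intervals *bands*, and call the components of $\mathbb R\setminus E$ *gaps*. Let $\tau$ be $\pi/2$ times the harmonic measure of $E$ in $\mathbb H$, and let
$$A=e^{\rho-i\tau}$$
be holomorphic in $\mathbb H$, with $\rho$ real.

The function $-A^2$ maps $\mathbb H$ into itself. By reflection it is meromorphic in $\mathbb C$, with simple zeros at the left ends of the bands and simple poles at the right ends. It has positive derivative on $\mathbb R$ off its poles. Hence $\rho$ increases strictly on bands and decreases strictly on gaps. Define
$$\Theta=u-is=\int\tfrac12(A-A^{-1})\,d\zeta,\qquad Z=P+i\Psi=\int\tfrac12(A+A^{-1})\,d\zeta. \tag{1}$$
These functions are continuous on $\overline{\mathbb H}$, and
$$\begin{aligned}\text{on bands:}\quad&du=dP=0,&ds&=\cosh\rho\,d\xi,&d\Psi&=-\sinh\rho\,d\xi,\\ \text{on gaps:}\quad&ds=d\Psi=0,&du&=\sinh\rho\,d\xi,&dP&=\cosh\rho\,d\xi.\end{aligned}\tag{2}$$
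In particular, $\Psi$ is strictly concave on each band.

We call $A$ a *model* if $\Psi$ can be normalized to vanish on every gap and to be nonnegative on every band. Then $\Psi>0$ in $\mathbb H$, because $\operatorname{Re}Z'>0$.

**Lemma 2.** *For a model, $z=\zeta+Z(\zeta)$ extends by reflection to a conformal map of $\mathbb C\setminus E$ onto an admissible domain with roof function $u$. The holes correspond to the bands and are symmetric about $\mathbb R$.*

*Proof.* Since $\operatorname{Re}z'>1$, we have $|z(\zeta_1)-z(\zeta_2)|\ge|\zeta_1-\zeta_2|$ on $\overline{\mathbb H}$. By (2), the gaps go to real intervals and the bands go to concave arches over the complementary intervals. So $z(\mathbb H)$ is the region above this graph, and we can reflect.

At an endpoint $e$ of a band, $z$ is holomorphic in $\sqrt{\zeta-e}$ with nonzero derivative. Hence the boundary is analytic. Finally, $f=\Theta'/z'=(A-1)/(A+1)$ has modulus less than one. On the upper side of a band it equals $\cosh\rho/(\sinh\rho+i)=\bar n$. ∎

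On bands $|dz|=ds$, and on gaps $dP=\frac12(1+f^2)\,dx$. Normalize $s=0$ on the marked gap. Then $\Lambda$ is the set of values of $s$ on the gaps, and $t$ is the increment of $P$ across the marked gap.

We use two standard estimates, for $0<q\le Q$ and bounded intervals $I$:
$$|A(\xi+iq)|^{\pm1}\le (Q/q)^{1/2}\,|A(\xi+iQ)|^{\pm1},\tag{3}$$
$$\int_I|A|^{\pm3/2}\,d\xi\le C_I\,|A(i)|^{\pm3/2}.\tag{4}$$
The first is the Schwarz–Pick lemma for $-A^2$. The second holds because $\operatorname{Re}\big((e^{i\pi/4}A)^{\pm3/2}\big)$ is a positive harmonic function comparable to $|A|^{\pm3/2}$.

## 3. A curvature identity

Let $\mathcal C$ be the set of $A\in L^2_{\rm loc}(\mathbb C)$ for which $\mu_A=\pi^{-1}\bar\partial A$ is a nonnegative measure. If $\eta_\varepsilon$ is a standard cutoff on a disc of radius $\varepsilon$ about a point, then for any $A\in L^2_{\rm loc}$,
$$\int |A|\,|\nabla\eta_\varepsilon|\to0\qquad(\varepsilon\to0).\tag{5}$$
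Thus $\mu_A$ has no atoms.

Half the squared Menger curvature of the triple $(0,z,z')$ is
$$k(z,z')=\frac{2(\operatorname{Im}z\bar z')^2}{|z|^2|z'|^2|z-z'|^2}=\operatorname{Re}\left[\frac1{\bar z z'}+\frac{1/\bar z-1/\bar z'}{z-z'}\right].\tag{6}$$
The second equality, which is Melnikov's identity, follows by clearing denominators. If $\mu=(c/\pi)\,d\ell$ on a line missing $0$, direct integration gives
$$\iint k\,d\mu\,d\mu=2c^2.\tag{7}$$

Fix smooth cutoffs $0\le\chi,\psi\le1$ such that $\chi=1$ on $\Delta_2$, $\operatorname{supp}\chi\subset\Delta_3$, $\psi=1$ near $0$, and $\operatorname{supp}\psi\subset\Delta_1$.

**Lemma 3.** *There is a real function $\mathcal E$ on $\mathcal C\times\mathcal C$, continuous for $L^2_{\rm loc}$ convergence, such that whenever $A,B\in\mathcal C$ are holomorphic near $0$,*
$$\iint k\,\chi(z)\chi(z')\,d\mu_A(z)\,d\mu_B(z')=\operatorname{Re}\Big[\overline{A(0)}B(0)+\tfrac1\pi\big\langle\bar\partial(AB),\psi/\bar z\big\rangle\Big]+\mathcal E(A,B).\tag{8}$$

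*Proof.* For $A\in\mathcal C$ put $\tilde A=z^{-1}*(\chi\mu_A)$. Then
$$\tilde A=\chi A-a,\qquad a=(\pi z)^{-1}*(A\,\bar\partial\chi).$$
The function $a$ is holomorphic in $\Delta_2$. It depends continuously on $A$, both in $L^2_{\rm loc}$ and locally uniformly in $\Delta_2$. For $|z|>4$ we have $|a|\le C\|A\|_{L^2(\Delta_3)}/|z|$. Define $\tilde B$ and $b$ in the same way, and set
$$\mathcal E=-\operatorname{Re}\left[\overline{a(0)}b(0)+\int\frac{\psi b-\chi b(0)}{\bar z}\,d\mu_A+\int\frac{\psi a-\chi a(0)}{\bar z}\,d\mu_B+\frac1\pi\int\tilde A\tilde B\,\bar\partial\Big(\frac{1-\psi}{\bar z}\Big)\right].$$
The two middle integrands are bounded, compactly supported and continuous off $0$. Under $L^2_{\rm loc}$ convergence of $(A,B)$ they converge uniformly, while the measures converge vaguely to measures without atoms. Hence $\mathcal E$ is continuous.

For a test function $\varphi$, partial fractions give
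$$\tfrac1\pi\langle\bar\partial(\tilde A\tilde B),\varphi\rangle=\iint\frac{\varphi(z)-\varphi(z')}{z-z'}\,\chi(z)\chi(z')\,d\mu_A\,d\mu_B .$$
To justify this, first mollify the two measures. The left side converges because $\tilde A,\tilde B\in L^2_{\rm loc}$. The right side converges because the kernel is bounded and continuous off the diagonal, which is a null set.

If $A,B$ are holomorphic near $0$, we may take $\varphi=1/\bar z$, since $\tilde A\tilde B=O(|z|^{-2})$ at infinity. By (6), the left side of (8) is then
$$\operatorname{Re}\Big[\overline{\tilde A(0)}\tilde B(0)+\tfrac1\pi\langle\bar\partial(\tilde A\tilde B),1/\bar z\rangle\Big].$$
Split $1/\bar z=\psi/\bar z+(1-\psi)/\bar z$. The second part gives the last term of $\mathcal E$. For the first part, use
$$\bar\partial(\tilde A\tilde B)=\bar\partial(AB)-\pi(b\mu_A+a\mu_B)\quad\text{in }\Delta_2,$$
together with $\int\chi\,d\mu_A/\bar z=-\overline{\tilde A(0)}$ and its analogue for $B$. The values at $0$ combine to
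$$\operatorname{Re}\big[\overline{\tilde A}\tilde B+b\overline{\tilde A}+a\overline{\tilde B}\big](0)=\operatorname{Re}\big[\bar AB-\bar ab\big](0).$$
This proves (8). ∎

## 4. Proof of Theorem A

Let $D$ be admissible and not a half-plane, with $0\in D$.

### Step 1: blow-down

Put $F=f\mathbf 1_D$. Green's formula gives
$$\bar\partial F=\tfrac12\,d\ell,\qquad\bar\partial(F^2)=\tfrac12\bar n\,d\ell=\partial\mathbf 1_D .\tag{9}$$
Let $F_R(z)=F(Rz)$ and $\theta_R(z)=\mathbf 1_D(Rz)$. Since $F_R\in\mathcal C$ and $|F_R|\le1$, the measures $\mu_{F_R}$ are locally uniformly bounded. By the Cauchy–Pompeiu formula, $\{F_R\}$ is precompact in $L^2_{\rm loc}$. So is $\{\theta_R\}$, because $|\nabla\theta_R|=2\pi\mu_{F_R}$. Lemma 3 gives
$$\iint k\,\chi(\tfrac zR)\chi(\tfrac{z'}R)\,d\mu_F\,d\mu_F=|f(0)|^2+\frac1\pi\operatorname{Re}\int(1-\theta_R)\frac{\partial\psi}{\bar z}+\mathcal E(F_R,F_R).\tag{10}$$
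The right side is bounded, so $\iint k\,d\mu_F\,d\mu_F<\infty$.

Choose $R_j\to\infty$ such that $(F_{R_j},\theta_{R_j})\to(F_\infty,\theta)$ in $L^2_{\rm loc}$ and almost everywhere. Moving the origin does not change this limit. The part of the last integral over $|z|,|z'|>\varepsilon R_j$ tends to zero. Hence $k$ vanishes on pairs of distinct nonzero points of $\operatorname{supp}\mu_{F_\infty}$, and this support lies in a line through $0$.

On each side of that line, $\theta$ is identically $0$ or $1$. Also $|F_\infty|\le\theta$ and $\bar\partial F_\infty^2=\partial\theta$. We claim that $\theta\equiv1$.

Suppose $\theta\equiv0$. Then $F_\infty=0$, so $\partial D\cap\Delta_{2R_j}$ has length $o(R_j)$. The domain $D$ is unbounded, since otherwise $\int_{\partial D}\partial_nu\,d\ell=0$. Thus $D$ meets all circles about $0$. Most circles with radii in $(R_j,2R_j)$ miss $\partial D$, and therefore lie in $D$. This contradicts $\theta\equiv0$.

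Suppose, after a rotation, that $\theta=\mathbf 1_{\{y>0\}}$. Then $F_\infty^2+\theta$ is entire and vanishes for $y<0$. Since $\bar\partial F_\infty\ge0$, we get $F_\infty=-i\theta$. In the limit, (10) reads
$$\iint k\,d\mu_F\,d\mu_F=|f(0)|^2+c,$$
where $c$ depends only on $(F_\infty,\theta)$. The half-plane $\{y>-1\}$ satisfies (10) and has the same blow-down, so (7) gives $c=-1/2$. As the origin was arbitrary, $|f|^2\ge1/2$ in $D$. The Phragmén–Lindelöf principle for $1/f$ now gives $|f|\ge1$, contrary to Lemma 1.

So $\theta\equiv1$, and $F_\infty^2$ is constant by Liouville's theorem. Rotate so that $F_\infty^2=-\alpha^2$ with $0\le\alpha\le1$. Since $\bar\partial F_\infty\ge0$, there are two cases:

* (i) $\alpha>0$ and $F_\infty=-i\alpha\operatorname{sgn}y$;
* (ii) $F_\infty$ is a constant $\pm i\alpha$.

In case (i), $\operatorname{Im}f$ takes both signs. In case (ii), $\mu_{F_\infty}=0$, so all boundary curves are bounded, and $\operatorname{Im}f$ takes both signs on each of them. In either case we may move the origin to a point of $D$ where **$f(0)$ is real**.

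### Step 2: the slit map

By (9), the form
$$d\zeta=\tfrac12(1-F^2)\,dz+\tfrac12\mathbf 1_K\,d\bar z$$
is closed. It defines a Lipschitz map $\zeta:\mathbb C\to\mathbb C$ with $\zeta(0)=0$. In $D$ this map is holomorphic with $\operatorname{Re}\zeta'>0$. On each hole it equals $x+\text{const}$. Integration along segments gives, for $z_1\ne z_2$,
$$\operatorname{Re}\big[(\zeta(z_2)-\zeta(z_1))\,\overline{(z_2-z_1)}\big]\ge0,\tag{11}$$
with equality only if $[z_1,z_2]$ is a vertical segment in one hole.

Moreover, $\zeta(R_jz)/R_j\to\frac12(1+\alpha^2)z$ locally uniformly. So $\zeta$ is onto, by degree theory. It is also proper, because (11) gives $|\zeta(z)|\ge R_j/4$ for $|z|\ge R_j$ and $j$ large.

Consequently $\zeta$ maps $D$ conformally onto $\mathbb C\setminus E$. Here $E$ is a locally finite union of disjoint closed horizontal intervals, one for each hole. The upper and lower boundary arcs of a hole go to the upper and lower sides of its interval.

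### Step 3: the slits are collinear

As functions of $\zeta$, put
$$A=\frac{1+f}{1-f},\qquad B=-\frac1A .$$
The Jacobian of $\zeta$ in $D$ is $|1-f^2|^2/4$. Its product with $|A|^2+|B|^2$ is bounded, so $A,B\in L^2_{\rm loc}$.

At a boundary point with $n=e^{i\phi}$ we have $A=-i\cot(\phi/2)$ and $B=-i\tan(\phi/2)$. Thus both functions are negative imaginary on the upper side of a slit and positive imaginary on the lower side. The endpoints of the slits contribute nothing to $\bar\partial A$ or $\bar\partial B$, by (5). Hence $A,B\in\mathcal C$, and both $\mu_A$ and $\mu_B$ have support $E$.

Changing variables back to $z$ and using dominated convergence, we obtain
$$A(R_j\,\cdot)\to A_\infty=\frac{1+F_\infty}{1-F_\infty},\qquad B(R_j\,\cdot)\to B_\infty=-\frac1{A_\infty}\quad\text{in }L^2_{\rm loc}.$$
Since $AB=-1$ and $A(0)$ is real, Lemma 3 gives
$$0\le\iint k\,d\mu_A\,d\mu_B=-1+\mathcal E(A_\infty,B_\infty).\tag{12}$$

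Put $\tau_\infty=2\arctan\alpha$. In both cases $\operatorname{Re}\bar A_\infty B_\infty=-\cos2\tau_\infty$.

In case (i), $A_\infty=e^{-i\tau_\infty\operatorname{sgn}q}$, and both limit measures equal $(\sin\tau_\infty/\pi)\,d\xi$ on $\mathbb R$. Apply (7) and (8) to a vertical translate of $(A_\infty,B_\infty)$, and let the translation tend to zero. This gives
$$\mathcal E(A_\infty,B_\infty)=2\sin^2\tau_\infty+\cos2\tau_\infty=1.$$
In case (ii), (8) gives $\mathcal E(A_\infty,B_\infty)=\cos2\tau_\infty$, so (12) forces $\alpha=0$.

In both cases the integral in (12) vanishes. So $E$ lies in a line through $0$. As $E$ contains a horizontal interval, $E\subset\mathbb R$.

### Step 4: conclusion

The bounded harmonic function $\arg A$ equals $-\pi/2$ on the upper side of $E$ and $\pi/2$ on the lower side. It is therefore odd in $q$, and $A(\bar\zeta)=\overline{A(\zeta)}$. We have
$$\frac{dz}{d\zeta}=1+\tfrac12(A+A^{-1}),\qquad f\,\frac{dz}{d\zeta}=\tfrac12(A-A^{-1}).$$
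After a vertical translation, $z(\bar\zeta)=\overline{z(\zeta)}$. Thus every hole is symmetric about $\mathbb R$. On the boundary of $\mathbb H$ we have $\Psi=\operatorname{Im}z$, so $A$ is a model and $D$ is its domain.

A strictly convex hole cannot have two distinct parallel axes. If it has two intersecting axes, it contains their common point. So a common axis is unique when there are at least two holes.

If $\alpha=0$, the argument applies after every rotation. There is then only one hole. It is bounded and has axes in all directions, so it is a disc.

Now let $\alpha>0$. Put $\sigma=\sin\tau_\infty>0$ and $\kappa=\cos\tau_\infty\in[0,1)$. Since $Z$ maps $\mathbb H$ into itself, $Z'$ has a nontangential limit at infinity. By Step 3 this limit is $\kappa$. Hence
$$A\to e^{-i\tau_\infty}\quad\text{nontangentially at }\infty.\tag{13}$$
Integrating, and using (3) near the real axis, we get
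$$s+iu=\sigma\zeta+o(|\zeta|),\qquad Z=\kappa\zeta+o(|\zeta|)\quad\text{uniformly in }\overline{\mathbb H}.\tag{14}$$
In particular $s\to\pm\infty$ along $\mathbb R$. So all gaps are bounded, there are at least two holes, and $\Lambda$ is locally finite. This proves Theorem A. ∎

By Lemma 2 and the uniqueness of the axis, **(13) and (14) hold for every model with at least two bands.**

## 5. Existence

In this section the marked gap has left endpoint $0$. We label each gap by the value of $s$ on it.

**Lemma 4.** *Let $\Lambda\ni0$ be locally finite with at least two points. Let $A_k$ be models with data $(\Lambda_k,t_k)$. Suppose that $\Lambda_k$ eventually agrees with $\Lambda$ on each bounded interval, and that $t_k\to t\in[0,\infty)$. Then, along a subsequence, the gap with any fixed label stays in a bounded set. If $t>0$, a subsequence converges to a model with data $(\Lambda,t)$.*

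*Proof.* For large $k$, one band adjacent to the marked gap has a fixed finite $s$-length $L$. By (2) it lies in $[-L,t_k+L]$, and over it
$$\int|A_k|\,d\xi=\int|A_k|^{-1}\,d\xi=L.\tag{15}$$
By (4), $|A_k(i)|$ is bounded away from $0$ and $\infty$. So we may assume that $A_k\to A\neq0$ in $\mathbb H$.

Again by (4), the functions $|A_k|^{\pm1}$ are locally uniformly integrable on $\mathbb R$. Thus the functions $s_k$ are locally bounded and equicontinuous. It follows that only finitely many labels occur in any bounded interval, and that no band shrinks to a finite point.

Pass to a subsequence along which all endpoints converge in $[-\infty,\infty]$. By reflection, $A_k\to A$ on $\mathbb R$ away from the limiting endpoints. Hence $A_k^{\pm1}\to A^{\pm1}$ in $L^1_{\rm loc}(\mathbb R)$. The limit $\Psi$ is nonnegative and vanishes on the limits of the gaps.

Suppose $A$ is constant. Then $A=-i$ by (15), so $s_k\to\xi$. The gap labelled $\lambda$ therefore shrinks to the point $\lambda$, and $t=0$.

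Suppose $A$ is not constant. Then $\Psi$ is strictly concave on each band of $A$. A gap shrinking to a finite point would give an interior zero of this nonnegative function, which is impossible. So $A$ is a model. Its marked gap is bounded, so it has at least two bands. By (14), its function $s$ maps $\mathbb R$ onto $\mathbb R$. Hence no labelled gap escapes to infinity, and the data of $A$ are $(\Lambda,t)$. ∎

**Proposition 5.** *Every pair $(\Lambda,t)$ is realized by a model. If $\Lambda$ is periodic, it is realized with $(D,u)$ periodic.*

*Proof.* For $\Lambda=\{0\}$, take $A^2=-(\zeta-2t/\pi)/\zeta$.

Next let $\Lambda$ be finite with $n\ge2$ points, or periodic with $n$ points per period. Let $L_j$ be the successive spacings. There are $n-1$ of them in the finite case and $n$ in the periodic case. Consider the compact convex set of parameters
$$0\le\beta_j\le L_j,\qquad \gamma_j\ge0,\quad\sum_{j=1}^n\gamma_j=1,\qquad r_0\le r\le r_1,$$
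where $0<r_0<r_1$ are chosen below.

Lay out gaps $(x_j,x_j')$ of lengths $r\gamma_j$, alternating with bands of lengths $\beta_j$. Complete the picture by two unbounded bands, or periodically with period $p=r+\sum\beta_j$. Put, respectively,
$$A^2=-\prod_{j=1}^n\frac{\zeta-x_j'}{\zeta-x_j},\qquad A^2=-\prod_{j=1}^n\frac{\sin(\pi(\zeta-x_j')/p)}{\sin(\pi(\zeta-x_j)/p)} .$$

In the finite case $Z'\sim ir/(2\zeta)$ at infinity, so the total increment of $P$ is $\pi r/2$. In the periodic case $|A(i\infty)|=1$, so $\Psi$ and $u$ are periodic. The increment of $P$ over a period is then $p\sin(\pi r/(2p))\le\pi r/2$.

Let $\ell_j$ be the increment of $s$ on the $j$-th band. Let $y_j=\Psi(x_j)-\Psi(x_1)$, and let $T$ be the increment of $P$ on the marked gap. By (4), these quantities are continuous in the parameters, also where intervals degenerate.

Choose $r_0<2t/\pi$, so that $T<t$ whenever $r=r_0$. By Lemma 4, $r$ is bounded among the models of the above form with set $\Lambda$ and $T\le t$. Choose $r_1$ larger than this bound.

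Apply Brouwer's theorem to the map that sends $(\beta,\gamma,r)$ to the point of the parameter set nearest to
$$(\beta+L-\ell,\ \gamma+y,\ r+t-T).$$
Consider a fixed point. We have $\ell_j=0$ if $\beta_j=0$, and $\ell_j\ge L_j$ if $\beta_j=L_j$. Therefore $\ell_j=L_j$ and $\beta_j>0$ for every $j$.

The fixed point condition for $\gamma$ says that $\gamma_j>0$ only if $y_j=\max_i y_i$. So we can normalize $\Psi$ to vanish on all nondegenerate gaps, and then $\Psi\le0$ at the degenerate ones.

On the other hand, $\Psi$ is strictly concave on each component of $E$, and $\Psi'\to0$ at infinity on an unbounded component. Hence $\Psi>0$ in the interior of $E$. A degenerate gap would be an interior point of $E$, so there is none. Thus $A$ is a model with data $(\Lambda,T)$.

A fixed point with $r=r_0$ would have $T\ge t$, and one with $r=r_1$ would have $T\le t$. Both are excluded by our choices. Hence $T=t$.

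For general $\Lambda$, apply Lemma 4 with $\Lambda_k=\Lambda\cap[-k,k]$ and $t_k=t$. ∎

## 6. Uniqueness

### The associated maximal graph

Take a model with at least two bands. Since $s_\xi=\cosh\rho\sin\tau>0$ in $\mathbb H$, (14) shows that $X=(s,q)$ is a global coordinate, with range the upper half-plane. Regard $\Psi$ as a function of $X$, and extend it evenly in $q$. By reflection across the bands, it is smooth off $\Lambda=\Lambda\times\{0\}$.

In these coordinates, (1) gives for $q>0$
$$\nabla\Psi=\Big(-\tanh\rho,\ \frac{\cos\tau}{\cosh\rho}\Big),\qquad w:=\frac1{\sqrt{1-|\nabla\Psi|^2}}=\frac{\cosh\rho}{\sin\tau},\qquad dP=w(\Psi_q\,ds-\Psi_s\,dq).\tag{16}$$
So $\Psi$ is $1$-Lipschitz, increases with $|q|$, and vanishes exactly on $\Lambda$. Off $\Lambda$ it solves the maximal surface equation $\operatorname{div}(w\nabla\Psi)=0$.

**Lemma 6.** *The following hold.*

* *(a) For each $\delta>0$, $\nabla\Psi\to(0,\pm\kappa)$ as $X\to\infty$ in the cone $\pm q\ge\delta|s|$.*
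* *(b) $\int_{\Delta_R}w\le CR^2$ for large $R$.*
* *(c) $w\Psi\le C|q|+o(R)$ on $\Delta_R\setminus\Lambda$ as $R\to\infty$.*

*Proof.* Part (a) follows from (13), (14) and (16). By (14), $|X|$, $|\zeta|$ and $|z|$ are comparable at infinity. Part (b) then follows from
$$w\,ds\,dq=\cosh^2\!\rho\,d\xi\,dq\le|1+Z'|^2\,d\xi\,dq=dx\,dy.$$

For (c) we work in the variable $\zeta$. We have $2w=1/N+1/N'$, where $N=\operatorname{Im}A^{-1}$ and $N'=-\operatorname{Im}A$. Reversing the axis interchanges $N$ and $N'$, so it suffices to bound $\Psi/N$.

Fix $\delta\in(0,1)$. The constants below do not depend on $\delta$. By (13), for large $R$,
$$|A|\le2\quad\text{and}\quad N\ge\sigma/2\qquad\text{when }|\xi|\le2R,\ \ \delta R\le q\le R .$$

We first show that
$$\Psi|A|\le C\delta R\quad\text{on }E\cap[-2R,2R].\tag{17}$$
Let $\xi\in[-2R,2R]$ be interior to a band, and put $M=|A(\xi)|$. Let $I'$ be the part of $I=[\xi,\xi+\delta R]$ in that band. Then $|A|\ge M$ on $I'$. Kolmogorov's weak type inequality for $-A^2$, with base point $\xi+i\delta R$, gives
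$$|\{\xi'\in I:|A(\xi')|\ge\lambda\}|\le C\delta R/\lambda^2 .$$
Hence $|I'|\le C\delta R/M^2$ and $\int_{I'}|A|\le C\delta R/M$. If the band ends in $I$, then $\Psi(\xi)=\int_{I'}\sinh\rho\le C\delta R/M$. Otherwise $I'=I$, so $M\le C$, while $\Psi(\xi)=o(R)$ by (14). This proves (17).

Now $\Psi-\kappa q$ is the Poisson integral of $\Psi|_{\mathbb R}$, and $N$ majorizes the Poisson integral of $\mathbf 1_E/|A|$. For $|\zeta|\le R$, split the first integral at $\pm2R$. This gives $\Psi\le C\delta R\,N+Cq$. Since $N/q$ is nonincreasing in $q$, we also have $q\le(2/\sigma)\max(q,\delta R)\,N$. Thus $\Psi/N\le C(q+\delta R)$. ∎

Let $t_\lambda$ be the increment of $P$ on the gap labelled $\lambda$, so that $t_0=t$. By (16), the flux of $w\nabla\Psi$ out of a small circle about $\lambda$ is $2t_\lambda$. As $w$ is locally integrable,
$$\int w\,\nabla\Psi\cdot\nabla\varphi=-2\sum_{\lambda\in\Lambda}t_\lambda\varphi(\lambda)\tag{18}$$
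for all compactly supported Lipschitz $\varphi$. If $\varphi$ vanishes on $\Lambda$, testing with $\varphi^2/(\Psi+\varepsilon)$ gives the Hardy inequality
$$\int w\,|\nabla\log\Psi|^2\varphi^2\le4\int w\,|\nabla\varphi|^2.\tag{19}$$

### Comparison

**Proposition 7.** *If two models have the same set $\Lambda$, then $v=\Psi_1-\Psi_2$, as a function of $X$, does not change sign.*

*Proof.* We show that a sign change would make $v$ grow faster than $\Psi_1+\Psi_2$.

**Setup.** Put $w=\max(w_1,w_2)$ and
$$Y=w_1\nabla\Psi_1-w_2\nabla\Psi_2=\mathbf a\nabla v.$$
Here $\mathbf a$ is the average of the Jacobian of $p\mapsto p/\sqrt{1-|p|^2}$ over the segment joining the two gradients. It is symmetric, with eigenvalues in $[1,w^3]$. Also
$$Y\cdot\nabla v=\tfrac12(w_1+w_2)|\nabla v|^2+\tfrac12(w_1-w_2)(|\nabla\Psi_1|^2-|\nabla\Psi_2|^2)\ge\tfrac12w|\nabla v|^2.\tag{20}$$
By (18), $\int Y\cdot\nabla\varphi=0$ for compactly supported Lipschitz $\varphi$ vanishing on $\Lambda$.

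By Lemma 6(a), $\mathbf a$ tends to a constant diagonal matrix $\mathbf a_\infty$ at infinity in each double cone $|q|\ge\delta|s|$. In this proof, $\Delta_R$ denotes the ellipse $\{\mathbf a_\infty^{-1}X\cdot X<R^2\}$.

Suppose that $v$ changes sign, and put
$$v_\pm=\max(\pm v,0),\qquad I_\pm(R)=\int_{\Delta_R}\mathbf a\nabla v_\pm\cdot\nabla v_\pm,\qquad m(R)=(\Psi_1+\Psi_2)(0,R).$$
The set $\{v\neq0\}$ has no bounded component, as one sees by testing with the restriction of $v$ to such a component. So each of $v_\pm$ vanishes somewhere on $\partial\Delta_R$ for every large $R$.

Monotonicity in $|q|$ and Harnack's inequality in cones give $\Psi_i\le Cm(R)$ on $\Delta_{4R}$. Test (18) with $\eta^2\Psi_i$, where $\eta$ is a cutoff, and use Lemma 6(b). This gives $\int_{\Delta_{2R}}w_i|\nabla\Psi_i|^2\le Cm(R)^2$, and hence $\int_{\Delta_{2R}}|Y|\le CR\,m(R)$. Testing with $v$ times a cutoff now gives $I_\pm(R)\le Cm(R)^2$.

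Thus $Q=I_+I_-/m^4$ is positive and bounded for large $R$. So there are $R_k\to\infty$ with
$$\limsup_k Q(2R_k)/Q(R_k)\le1.\tag{21}$$

**Compactness.** We pass to subsequences freely. The functions $\Psi_i(R_kX)/m(R_k)$ converge in the open upper half-plane, locally uniformly and weakly in $H^1_{\rm loc}$. Their limits $M_i\ge0$ are harmonic, since $w_i$ tends to a constant in cones.

The sum $M=M_1+M_2$ satisfies $M(0,1)=1$. By the Poisson representation,
$$M(0,2)\le2,\quad\text{with equality only if }M=q.\tag{22}$$
By (21), $I_\pm(2R_k)\le17\,I_\pm(R_k)$ for large $k$.

Fix a sign. Evaluate $\mathbf a,w,w_i,\Psi_i$ at $R_kX$, take gradients in the rescaled variable, and put
$$V_k=\frac{v_\pm(R_kX)}{I_\pm(R_k)^{1/2}},\qquad e_k=\mathbf a\nabla V_k\cdot\nabla V_k,\qquad G_k=\sum_{i=1}^2w_i|\nabla\log\Psi_i|^2 .$$
By (20), $\int_{\Delta_2}w|\nabla V_k|^2\le34$. Since $V_k$ vanishes somewhere on each $\partial\Delta_r$ with $\frac12<r<2$, it is bounded in $H^1(\Delta_2)$. Let $V_k\to V$ weakly in $H^1$ and strongly in $L^2$, and let $e_k\,dX$ converge vaguely to a measure $e$.

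The matrix $\mathbf a$ is unbounded near the axis, so we need an estimate there. Where $w_i\ge2$, the unscaled gradient of $\Psi_i$ has squared length at least $3/4$. So Lemma 6(c) gives
$$w^3\le8+(C|q|+o(1))^2\,G_k\quad\text{on }\Delta_2.\tag{23}$$
Let $0\le\eta\in C_c^\infty(\Delta_2)$, so that $|\nabla\eta|^2\le C\eta$. By (19), the quantity $H_k=\int G_k\eta^2V_k^2$ is finite and satisfies
$$H_k\le C+C\int w\eta V_k^2 .$$
Use $w\eta\le\varepsilon w^3\eta^2+1/\varepsilon$ and (23), and absorb the resulting term $C\varepsilon H_k$. We obtain
$$H_k\le C.\tag{24}$$

By (23) and (24),
$$\lim_{\delta\to0}\limsup_k\int_{|q|<\delta}w^3\eta^2V_k^2=0.$$
Since $|\mathbf a\nabla V_k|^2\le w^3e_k$, we can now pass to the limit in the identity $\int\varphi e_k=-\int V_k\,\mathbf a\nabla V_k\cdot\nabla\varphi$, for $\varphi\in C_c^\infty(\Delta_2)$. Together with lower semicontinuity, this gives
$$\int\varphi\,de=-\int V\,\mathbf a_\infty\nabla V\cdot\nabla\varphi,\qquad de\ge\mathbf a_\infty\nabla V\cdot\nabla V\,dX.\tag{25}$$

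**Carleman's inequality.** Denote the limits for the two signs by $V_\pm$ and $e_\pm$, and put $d_\pm(r)=e_\pm(\Delta_r)$. Then $d_\pm(r)\ge1$ for $r>1$. The functions $V_\pm$ are even in $q$, and $V_+V_-=0$. By (21) and (22),
$$\Gamma:=\frac{(d_+d_-)(2-)}{(d_+d_-)(1+)}\le M(0,2)^4\le16.\tag{26}$$

For the next computation, make the diagonal change of variables that turns the ellipses into circles. For almost every $r\in(1,2)$, both $V_\pm$ are continuous on $\partial\Delta_r$. Up to a common constant factor, (25) gives
$$d_\pm(r)=\int_{\partial\Delta_r}V_\pm\,\partial_rV_\pm,\qquad d_\pm'(r)\ge\int_{\partial\Delta_r}|\nabla V_\pm|^2 .$$
In particular, neither function vanishes identically on the circle.

Let $\vartheta_\pm(r)$ be the angle of the longest arc of $\{V_\pm>0\}$ on that circle. Wirtinger's inequality gives $d_\pm\le\frac{r\vartheta_\pm}{2\pi}d_\pm'$. Hence
$$(\log d_+d_-)'\ge\frac{8\pi}{r(\vartheta_++\vartheta_-)}.\tag{27}$$
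As $\vartheta_++\vartheta_-\le2\pi$, we get $\Gamma\ge16$. By (26) and (22), $M=q$. So one of the $M_i$ is a positive multiple of $q$.

Lower semicontinuity in (24) now shows that $V_\pm^2/q^2$ is locally integrable in $\Delta_2$. Therefore, on almost every circle, both $V_\pm$ vanish at the two points of the axis. By evenness, $\vartheta_++\vartheta_-\le\pi$. Then (27) gives $\Gamma\ge256$, contradicting (26). ∎

### Proof of Theorem B

By Section 4, every marked domain comes from a model. Surjectivity is Proposition 5.

Suppose two models have the same data $(\Lambda,t)$. By Proposition 7 we may assume $v\ge0$. If $v\not\equiv0$, then $v>0$ off $\Lambda$ by the strong maximum principle.

Take a closed disc $U$ about $0$ containing no other point of $\Lambda$, and let $0<\varepsilon<\min_{\partial U}v$. Test both equations (18) with $\varphi=(\varepsilon-v)_+\mathbf 1_U$ and subtract. The right sides cancel, so
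$$\int_{U\cap\{v<\varepsilon\}}Y\cdot\nabla v=0.$$
By (20), $\nabla\varphi=0$. This is impossible, since $\varphi(0)=\varepsilon$.

Hence $\Psi_1=\Psi_2$. By (16), $\rho$ and $\tau$ then agree as functions of $X$. So does $d\xi$, because
$$ds=\cosh\rho\sin\tau\,d\xi-\sinh\rho\cos\tau\,dq.$$
The two models therefore differ by a real translation of $\zeta$, and the marked domains are congruent.

If $\Lambda$ is periodic, Proposition 5 and uniqueness show that $(D,u)$ is periodic. Conversely, a translation preserving $D$ preserves the axis and shifts the necks, so $\Lambda$ is periodic. ∎

## 7. Proof of Theorem C

We work in the variable $\zeta$. Put $\Phi_1=s+iu-\sigma\zeta$ and $\Phi_2=Z-\kappa\zeta$. By (1), $(\sigma+\Phi_1')^2+(\kappa+\Phi_2')^2=1$. Thus $\Phi=\sigma\Phi_1+\kappa\Phi_2$ satisfies
$$2\Phi'=-(\Phi_1')^2-(\Phi_2')^2.\tag{28}$$
We use the following observation twice. A function whose gradient is $O(q^{-2})$ on $\{q\ge q_0\}$, uniformly in $\xi$, equals a constant plus $O(1/q)$ there. To see this, integrate vertically, and join different vertical lines at heights tending to infinity.

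**Part 1.** In $\mathbb H$ we have $u_q=\cosh\rho\sin\tau>0$. By (2), $u$ is concave on each gap. Hence $\inf_D u=\inf c_j$. This proves the criterion and settles the case of finite $\Lambda$.

If the perimeters are bounded, then $\Psi$ is bounded on $\mathbb R$. So $\operatorname{Im}\Phi_2$ is bounded and $\Phi_2'=O(1/q)$. Since $\sigma+\Phi_1'$ is the square root of $1-(Z')^2$ with positive real part, also $\Phi_1'=O(1/q)$ for large $q$.

By (28), $\Phi$ is bounded on some half-plane $\{q\ge q_0\}$. Thus $u$ and $|A|^{\pm1}$ are bounded on the line $q=q_0$. By (3), $u$ is bounded on $\mathbb R$.

**Part 2.** By (13) and (14), the limit exists and equals $\alpha=\tan(\tau_\infty/2)$. So $\alpha<1$ means $\kappa>0$.

Assume $\kappa>0$ and $u>0$. Then both $\operatorname{Im}\Phi_i$ are nonnegative, and $N=\operatorname{Im}\Phi>0$. The Schwarz–Pick lemma gives $|\Phi_i'|\le CN/q$. By (28), $|\nabla(1/N)|\le C/q^2$. Hence $1/N=c+O(1/q)$ uniformly in $\xi$.

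By (14), $N(iq)=o(q)$, so $c>0$. Thus $N$ is bounded for large $q$, and $\Phi_i'=O(1/q)$. It follows that $A\to e^{-i\tau_\infty}$ as $q\to\infty$, uniformly in $\xi$.

Since $\tau_\infty<\pi/2$, there is a horizontal line on which $\sup\tau<\pi/2$ and $|A|^{\pm1}\le2$. The first inequality bounds the lengths of the bands, because $2\tau/\pi$ is their harmonic measure. The second, with (4) translated and rescaled, then bounds the perimeters. The converse is in part 1.

**Part 3.** We first show that $\kappa>0$. Suppose $\kappa=0$, so $\sigma=1$.

By (2) and (14), the gaps in $[-R,R]$ have total length $o(R)$, and
$$\int_{E\cap[-R,R]}(\cosh\rho-1)\,d\xi=o(R).$$
The Cauchy–Schwarz inequality gives $\int_{-R}^R|\Psi'|\,d\xi=o(R)$. On a band of $s$-length one, $\int\Psi\le\int|\Psi'|$. The other bands contribute $O(\log^3R)$ to $\int_{-R}^R\Psi$.

Hence $\int_{-R}^R\Psi=o(R)$, and the Poisson integral $\Psi(iq)$ tends to zero. This is impossible, since $\Psi(iq)$ is positive and increasing. So $\kappa>0$. The perimeters are unbounded, so part 2 shows that $D$ is not quasi-exceptional.

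It remains to prove that $\int_{\partial D}g\,d\ell=0$ for every $g$ in the Smirnov class $E^1(D)$. By definition, $\int|g|\,|dz|$ is bounded along some sequence of cycles exhausting $D$. Let $\nu$ be a vague limit of the measures $gf\,dz$ on these cycles.

Then $\nu$ is a finite measure on $\partial D$, whose Cauchy integral is $gf$ in $D$ and zero inside the holes. By the F. and M. Riesz theorem and the jump formula on each boundary curve,
$$d\nu=gf\,dz=-ig\,d\ell .$$
So we must show that $\nu(\mathbb C)=0$.

Write $\nu=\nu_1+\nu_2$, with $\nu_1$ compactly supported and $\|\nu_2\|<\varepsilon$. By (13), the bands have density $2\tau_\infty/\pi>0$ at infinity. By (2) and (14), the holes therefore cover a fixed positive proportion of $[R,2R]$ for all large $R$. At almost every point $x$ so covered,
$$|(z^{-1}*\nu_2)(x)|=|(z^{-1}*\nu_1)(x)|\ge\frac{|\nu_1(\mathbb C)|}{3R}.$$
On the other hand, sweeping $\nu_2$ onto $\mathbb R$ from each half-plane and applying Kolmogorov's theorem gives
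$$|\{x\in\mathbb R:|(z^{-1}*\nu_2)(x)|\ge\lambda\}|\le C\varepsilon/\lambda.$$
Hence $|\nu_1(\mathbb C)|\le C\varepsilon$. Letting $\varepsilon\to0$ gives $\nu(\mathbb C)=0$. ∎

## References

[B] Y. Bi, *Minimal surfaces with density two at infinity*, arXiv:2611.08212.

[EL] A. Eremenko and E. Lundberg, *Quasi-exceptional domains*, Pacific J. Math. 276 (2015); arXiv:1405.7754.

[FLS] I. Fernández, F. J. López and R. Souam, *The space of complete embedded maximal surfaces with isolated singularities in the 3-dimensional Lorentz–Minkowski space*, Math. Ann. 332 (2005).

[HHP] L. Hauswirth, F. Hélein and F. Pacard, *On an overdetermined elliptic problem*, Pacific J. Math. 250 (2011).

[JN] B. Jaye and F. Nazarov, *Reflectionless measures and the Mattila–Melnikov–Verdera uniform rectifiability theorem*, arXiv:1307.1156.

[KL] D. Khavinson and E. Lundberg, *A note on arclength null quadrature domains*, arXiv:2005.09822.

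[KLT] D. Khavinson, E. Lundberg and R. Teodorescu, *An overdetermined problem in potential theory*, Pacific J. Math. 265 (2013).

[M] M. S. Melnikov, *Analytic capacity: a discrete approach and the curvature of measure*, Mat. Sb. 186 (1995).

[T1] M. Traizet, *Classification of the solutions to an overdetermined elliptic problem in the plane*, Geom. Funct. Anal. 24 (2014).

[T2] M. Traizet, *Hollow vortices and minimal surfaces*, arXiv:1407.5308.
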